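# On the Recombination Law of the Repulsive Fermi Gas Beyond Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the leading corrections to the universal law $K_3\propto\epsilon_{\rm kin}a^6$ for three-body recombination in the balanced repulsive spin-1/2 Fermi gas. The terms of relative order $k_Fa$ and $(k_Fa)^2\ln(k_Fa)$ are obtained exactly at every $T/T_F$. The first always accelerates the decay, and equals $\frac{8}{15\pi}(11-2\ln2)\,k_Fa$ at $T=0$. We also solve the three-fermion problem analytically to the next order in collision energy, which gives the complete $a^8$ term for a nondegenerate gas. That term slows the decay, by about 12% when $k_BT$ is only 2% of the dimer binding energy. No adjustable parameter enters.

---

A Fermi gas with contact interactions and a positive scattering length $a$ is a standard setting for the study of repulsion between fermions. Its energy has been known beyond mean field since the work of Huang, Lee and Yang [1]. The gas is metastable, because atoms can bind into dimers with binding energy $\epsilon_b=\hbar^2/ma^2$, and this decay competes with itinerant ferromagnetism [2].

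The lifetime is known less accurately than the energy. At weak coupling it is set by three-body recombination. Events of each type ($\uparrow\uparrow\downarrow$ or $\uparrow\downarrow\downarrow$) occur at a rate $K_3n^3$ per unit volume, where $n$ is the density per spin state. The threshold law [3] and Petrov's zero-energy solution [4] give

$$K_3^{(0)}=A\,\frac{\epsilon_{\rm kin}a^6}{\hbar},\qquad A=16\sqrt3\,\pi^2\Big(2-\frac{2\pi}{3\sqrt3}\Big)^2\Big(\frac73-\frac{8}{\sqrt3\,\pi}\Big)\approx147.6. \tag{1}$$

Ji *et al.* [5] tested this law in a uniform gas and measured $A=143(16)_{\rm stat}(24)_{\rm sys}$. They observed $a^6$ scaling over an unexpectedly wide range, and left its breakdown for future work.

Later theory expressed the leading rate through a scattering hypervolume [6]. Decay into deep dimers near resonance, a different process, has been related to the three-body contact [7]. For bosons, finite-energy effects have been treated numerically [8] and, at negative $a$, by a threshold expansion [9]. To our knowledge, the corrections to Eq. (1) have not been derived. Here we obtain them in the zero-range limit, for a thermalized gas from which the recombination products escape.

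We begin with the effect of the medium. Let $\epsilon_{\rm kin}=\langle\epsilon\rangle$ be the kinetic energy per particle of the ideal gas at the same $n$ and $T$. At any fixed $T/T_F$,

$$\boxed{\frac{K_3}{K_3^{(0)}}=1+c_1\,k_Fa+c_L\,(k_Fa)^2\ln(k_Fa)+O\big((k_Fa)^2\big).} \tag{2}$$

Write $f_s(\xi)=-\mathrm{Li}_s(-e^\xi)$, with $\xi=\mu/k_BT$ for the ideal gas. Then

$$c_1=\frac{16}{3\pi}\frac{T_F}{T}\left[\frac{I_0}{f_{3/2}^3}+\frac{f_{3/2}}{3f_{5/2}}\Big(\frac14+\frac{I_1}{f_{3/2}^3}\Big)\right],\qquad c_L=\frac{35\langle\epsilon\rangle-3\langle\epsilon^2\rangle/\langle\epsilon\rangle}{45\sqrt3\,\pi E_F}, \tag{3}$$

where

$$I_j=\int_0^\infty\!\!\int_0^\infty ds\,dt\;s^j f_{1/2}(\xi-s)f_{1/2}(\xi-t)f_{1/2}(\xi-s-t).$$

Every term in $c_1$ is positive. Pauli exclusion within the colliding triple suppresses recombination, but Pauli blocking of intermediate states by the other atoms enhances it. For $T\gg T_F$, $c_1\to2T_F/\pi T$. At $T=0$,

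$$c_1=\frac{8(11-2\ln2)}{15\pi}\approx1.632,\qquad c_L=\frac{44}{105\sqrt3\,\pi}\approx0.077. \tag{4}$$

The first correction is thus 16% already at $k_Fa=0.1$.

We next consider the collision energy $E$. Let $W_l$ be the probability that an atom–dimer collision in partial wave $l$ ends in three free atoms. With $x=E/\epsilon_b$, we find

$$\sum_l(2l+1)W_l=\frac{A\,x^3}{48\sqrt3\,\pi^2}\left[1+x\Big(\frac{\ln x}{4\sqrt3\,\pi}+b\Big)+O(x^2\ln^2x)\right]. \tag{5}$$

The constant $b\approx-1.433$ is the sum of $p$-, $s$- and $d$-wave parts, equal to $-1.636$, $0.014$ and $0.189$. Their exact forms are Eqs. (S13) and (S14).

Detailed balance converts Eq. (5) into a rate. With $\tau=k_BT/\epsilon_b$ and $\lambda_T^2=2\pi\hbar^2/mk_BT$, the nondegenerate gas obeys

$$\boxed{\frac{K_3}{K_3^{(0)}}=1+3n\lambda_T^2a+\tau\Big(\frac{\ln\tau}{\sqrt3\,\pi}-5.45\Big)+\dots} \tag{6}$$

Up to logarithms, the omitted terms are of order $\tau^2$, $n\lambda_T^3\tau$ and $(n\lambda_T^3)^2a/\lambda_T$. The coefficient of $\tau$ is large partly because recombining triples have mean relative energy $4k_BT$.

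The energy dependence also changes the cooling caused by losses. For $n\lambda_T^3\to0$, the coefficient $\theta=(N/T)(\partial T/\partial N)_V$ of Ref. [5] is tied to the exponent $\lambda=\partial\ln K_3/\partial\ln T$:

$$\theta=\frac29\lambda,\qquad \lambda=1+\tau\Big(\frac{\ln\tau}{\sqrt3\,\pi}-5.27\Big)+O(\tau^2\ln^2\tau). \tag{7}$$

The value $2/9$ of Ref. [5] is the limit $\tau\to0$.

The two corrections in Eq. (6) have opposite signs. At the typical density of Ref. [5], $a=1500\,a_0$ corresponds to $k_Fa\approx0.28$, and at $T=T_F$ the corrections are $+0.18$ and $-0.24$. This suggests that a cancellation helps to extend the observed $a^6$ range. It is not a quantitative account, since the omitted terms matter at that temperature. Both corrections lower $\lambda$, so they do not explain the measured $\lambda=1.36(14)$.

Finally, Ref. [5] used Eq. (1) to estimate that equilibrium requires $k_Fa\lesssim1.3$, and noted that the estimate was marginal. It is attained at $T\approx1.2\,T_F$, where $\tau\approx1$ and typical events have $x\approx4$. The threshold form $W_1\approx0.060\,x^3$ exceeds unity for $x>2.6$. It therefore violates unitarity at those energies and cannot establish the bound.

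In conclusion, we have extended the recombination law to orders $a^7$ and $a^8\ln a$ at every degeneracy, and through order $a^8$ in the nondegenerate limit. The nonlogarithmic $a^8$ term of the degenerate gas remains open, as does the equilibrium limit at $k_Fa\sim1$. A measurement of $K_3/\epsilon_{\rm kin}a^6$ against $k_Fa$ at low temperature would test Eq. (4) through its relative slope.

---

# Supplemental Material

We set $\hbar=m=k_B=1$, and also $a=1$ in Secs. I–IV. The derivations use matched asymptotic expansions and effective field theory. We make no claim that the series converge.

The zero-energy solution of Sec. II A is a Mellin form of Petrov's [4], similar to the bosonic solutions of Ref. [10]. Matching in a rapidity variable has also been used for bosons [9].

## I. The Three-Body Equation

### A. Breakup probability

Let $\mathbf q$ be the momentum of one $\uparrow$ atom in the three-body center-of-mass frame, and put $p=\sqrt3q/2$. The amplitude $F(p)Y_{lm}(\hat{\mathbf q})$ obeys the Skorniakov–Ter-Martirosian equation [11], $F=LF$, with

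$$LF=DF+\frac{2}{\sqrt3\,\pi}\int_0^\infty p'^2dp'\int_{-1}^1\frac{dz\,P_l(z)F(p')}{p^2+p'^2+pp'z+3\omega}. \tag{S1}$$

Here $D=\sqrt{p^2+\kappa^2}$ and $\kappa^2=4\omega=-E-i0$.

The operator $\Gamma=-\mathrm{Im}\,L$ is real and symmetric in the measure $p^2dp$, and is supported on $p^2<E$. On the full amplitude it acts as

$$\Gamma F(\mathbf q)=\sqrt{E-p^2}\,\Big[F(\mathbf q)-\overline{F(-\mathbf q/2+\mathbf k)}\Big], \tag{S2}$$

where the bar averages over directions of $\mathbf k$ at $k^2=E-p^2$.

Near the dimer pole $p_0=\sqrt{1+E}$, we have $D-1\simeq p_0(p-p_0)$ and

$$F\simeq\frac1{2\pi i}\Big[\frac{N_+}{p-p_0-i0}-\frac{N_-}{p-p_0+i0}\Big].$$

The two waves carry fluxes $p_0^3|N_\pm|^2/2\pi$, which differ by the breakup flux $2\langle F|\Gamma|F\rangle$. With the incoming amplitude normalized to $p_0^{-3/2}$,

$$W_l=4\pi\langle F|\Gamma|F\rangle. \tag{S3}$$

The two moduli differ only at relative order $E^3$, beyond the order we need.

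### B. Action on powers

At $E=0$, integration over $p'$ gives $Lp^{\nu-2}=\Lambda_l(\nu)p^{\nu-1}$, with

$$\Lambda_l(\nu)=1+\frac4{\sqrt3}\int_0^{\pi/6}d\phi\,P_l(2\sin\phi)\times\begin{cases}\cos\nu\phi/\cos(\pi\nu/2),&l\text{ even},\\-\sin\nu\phi/\sin(\pi\nu/2),&l\text{ odd}.\end{cases}$$

These functions are even and elementary. Define $r=4/(3\sqrt3\pi)$ and write $\Lambda\equiv\Lambda_1$. We need

$$\Lambda(0)=\tfrac73-6r,\qquad \Lambda(1)=2-\tfrac{2\pi}{3\sqrt3}=-4\Lambda'(1),$$

$$\Lambda(3)=\tfrac32,\qquad \frac{\Lambda'(3)}{\Lambda(3)}=\tfrac{\pi}{6\sqrt3}-\tfrac14,$$

and, up to $O(\varepsilon)$,

$$\Lambda(2+\varepsilon)=\frac r\varepsilon+\frac53-\frac{7r}3,\qquad\Lambda(4+\varepsilon)=-\frac{7r}{5\varepsilon}+\frac{13}{15}+\frac{41r}{75}.$$

For real $s$, $\Lambda_0(is)$ is manifestly positive. For $l=1,2$ the exchange kernel has a fixed sign, so $|\Lambda_l(is)-1|\le|\Lambda_l(0)-1|<1$ and $\Lambda_l(is)$ is positive too.

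### C. A basis at finite energy

For $l=1$, put $p=\kappa\sinh t$ and

$$e_\nu=\frac{(\kappa/2)^{\nu-2}}{2(\nu-1)\cosh t}\,\partial_t\frac{\sinh\nu t}{\sinh t},\qquad e_3=p.$$

These functions satisfy

$$Le_\nu=\Lambda(\nu)De_\nu,\qquad De_\nu=e_{\nu+1}+\omega g(\nu)e_{\nu-1},\qquad g(\nu)=\frac{(\nu+1)(\nu-2)}{\nu(\nu-1)}. \tag{S4}$$

The second relation is a hyperbolic identity.

The first follows from hyperspherical separability [12]. Up to a constant, $e_\nu$ is the $l=1$ Fourier transform of $K_\nu(\kappa\rho)/\rho$, where $K_\nu$ is a Bessel function and $\rho$ is conjugate to $p$. For imaginary $\nu$, this source generates the Faddeev component $R^{-2}K_\nu(\kappa R)\Phi_\nu$. Here $R$ is the hyperradius, and the hyperangular function $\Phi_\nu$ is independent of $\kappa$.

The direct term of Eq. (S1) is the regular part of this component at its own pair contact. The exchange term is its value at the other contact. Both are $\kappa$-independent multiples of $K_\nu(\kappa\rho)/\rho^2$, so their ratio keeps its zero-energy value. This proves the relation, which extends to other $\nu$ by analytic continuation.

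For $p\gg|\kappa|$ and $\mathrm{Re}\,\nu>1$,

$$e_\nu=p^{\nu-2}\big[1+\omega\, d(\nu)/p^2+\dots\big],\qquad d(\nu)=\frac{\nu(\nu-3)}{\nu-1}.$$

Expanding Eq. (S4) then gives $Lp^{\nu-2}=\Lambda(\nu)p^{\nu-1}+\omega M(\nu)p^{\nu-3}+\dots$, with

$$M(\nu)=[2+d(\nu)]\Lambda(\nu)-d(\nu)\Lambda(\nu-2)=M(2-\nu). \tag{S5}$$

The function $M$ is analytic for $-2<\mathrm{Re}\,\nu<4$. Taking limits gives $M(1)=3\Lambda(1)$ and $M(2)=3r+2\Lambda(0)$.

## II. Solution for $p\gg\sqrt E$

### A. Zero energy

For an even function $\varphi$ that is analytic and decaying along the imaginary axis, define

$$\mathcal T[\varphi](\nu)=-\frac12\int_{-\infty}^\infty ds\,\varphi(is)\cot\pi(\nu-is),\qquad0<\mathrm{Re}\,\nu<1.$$

The Plemelj formula gives $\mathcal T(\nu+1)-\mathcal T(\nu)=\varphi(\nu)$. Also $\mathcal T(1-\nu)=-\mathcal T(\nu)$. For real $\varphi(is)$, $\mathcal T$ tends to imaginary constants as $\mathrm{Im}\,\nu\to\pm\infty$.

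Write $F=\int\frac{d\nu}{2\pi i}\,c(\nu)p^{\nu-2}$ along $\mathrm{Re}\,\nu=1/2$. At $E=0$, Eq. (S1) becomes $c(\nu+1)=\Lambda_l(\nu)c(\nu)$, which is solved by

$$c=U=\exp\mathcal T[\ln\Lambda_l],\qquad U(1)^2=\Lambda_l(0).$$

Since $|U|\to1$ at both ends of the contour, $|N_\pm|=1$.

The poles of $U$ on the left come from zeros of $\Lambda_l$, and give the regular short-distance behavior. For $l=0$, the spurious zero at $\nu=-2$ is cancelled by the pole of $\Lambda_0$ at $\nu=-1$.

The poles on the right give the small-$p$ expansion. Dropping an overall sign, the $p$ wave starts as $\alpha_1p$, where

$$U(3+\varepsilon)=\frac{\alpha_1}{\varepsilon}\Big[1+\varepsilon\Big(J-\frac14+\frac5{3r}-\frac73\Big)+\dots\Big],\qquad\alpha_1=r\Lambda(1)\sqrt{\Lambda(0)}, \tag{S6}$$

and

$$J=\frac{U'(1)}{U(1)}=\ln\Lambda(0)-\pi\int_0^\infty ds\,\frac{\ln[\Lambda(is)/\Lambda(0)]}{\sinh^2\pi s}.$$

At $s=0,\frac12,1,\frac32$ the integrand is $(6.17,\,2.67,\,0.35,\,0.03)\times10^{-3}$. The trapezoidal rule converges exponentially for this even analytic function and gives $J\approx-0.157$.

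### B. First order in energy

For $l=1$, set $c=U(1+\omega h)$. Equation (S5) gives

$$h(\nu)-h(\nu-1)=H(\nu)\equiv M(\nu+1)\Lambda(\nu). \tag{S7}$$

The function $H$ is even and tends to 2 along the imaginary axis, so a solution is

$$h(\nu)=2\nu+1+\mathcal T[H-2](\nu+1).$$

Normalization fixes the additive constant to be the one chosen here. At large $|\mathrm{Im}\,\nu|$, $c$ is a constant phase times $1+\omega(2\nu+1)\simeq p_0^{-\nu-1/2}$, which is the condition $|N_\pm|=p_0^{-3/2}$.

Since $h(-1)=-h(0)$, Eq. (S7) gives $h(0)=H(0)/2$. Hence

$$h(1)=\tfrac12H(0)+H(1)=\Lambda(1)\big[\tfrac72\Lambda(0)+3r\big]. \tag{S8}$$

## III. Solution for $p\sim\sqrt E$

### A. Matching in the $p$ wave

In this region, the large-$p'$ part of Eq. (S1) acts as a source equal to $p$ times a power series in $p^2$ and $E$. The rest can be iterated, since each application of $L$ raises the degree in $(p,\kappa)$ by one. Through degree four, the solution $F_1+\dots+F_4$ is therefore fixed up to the source coefficients of $p$, $p^3$ and $\omega p$.

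The solution that matches Sec. II is, through degree three,

$$F=\operatorname*{Res}_{\varepsilon=0}\;U(3+\varepsilon)\,\big[1+\omega h_*+L+L^2\big]e_{3+\varepsilon}, \tag{S9}$$

with $F_4=LF_3$ and

$$h_*=h(1)-\tfrac32r\Lambda(1)=\Lambda(1)\Big(\frac{49}6-\frac{39r}2\Big).$$

To verify this, put $\nu=3+\varepsilon$ and use Eq. (S4):

$$L^2e_\nu=\Lambda(\nu)\big[\Lambda(\nu+1)De_{\nu+1}+\omega g(\nu)\Lambda(\nu-1)De_{\nu-1}\big].$$

This has a simple pole at $\varepsilon=0$, whose residue is the polynomial

$$Q=\frac{3r}2\,p\Big(E-\frac75p^2\Big). \tag{S10}$$

Equation (S9) thus has the allowed form.

For $p\gg|\kappa|$, its terms of order $\omega^0$ are the residues of $Up^{\nu-2}$ at $\nu=3,4,5$, as required. Its $\omega p$ and $\omega p\ln p$ terms agree with the outer solution provided that

$$h(\nu)=h_*+\Lambda(\nu)\big\{[2+d(\nu+1)]\Lambda(\nu+1)+g(\nu)\Lambda(\nu-1)\big\}+O(\varepsilon).$$

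This follows from two steps of Eq. (S7), using $g(\nu)=2+d(\nu)-d(\nu+1)$ and $d(\nu)\Lambda(\nu-1)\to3r/2$. All three coefficients therefore match.

### B. The $p$-wave probability

Put $E=k^2$, $\kappa=-ik$ and $p=k\sin\chi$. The first two terms are $F_1=\alpha_1p$ and $F_2=\frac32\alpha_1pD$. By Eq. (S2), $\Gamma p=\frac32p\sqrt{E-p^2}$, so

$$W_1^{(0)}=\frac{3\pi^2}{16}\alpha_1^2E^3=\frac19\Lambda(0)\Lambda(1)^2E^3.$$

Since $F_2$ is imaginary for $p<k$, it does not interfere with $F_1$. There are two contributions of relative order $E$.

*Interference of $F_1$ and $F_3$.* This equals $2\,\mathrm{Re}[F_3]/\alpha_1$, where

$$[G]\equiv\frac{\langle p|\Gamma|G\rangle}{\langle p|\Gamma|p\rangle}=\frac{32}{\pi k}\int_0^{\pi/2}d\chi\,\sin^3\chi\cos^2\chi\;G.$$

One integration by parts gives $[De_\nu]=(\kappa/2)^{\nu-2}w(\nu)$, with

$$w(\nu)=\frac{32(\nu+1)\sin(\pi\nu/2)}{\pi(\nu^2-4)(\nu^2-16)}.$$

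To first order in $\varepsilon$,

$$w(2+\varepsilon)=1+\tfrac5{12}\varepsilon,\qquad w(4+\varepsilon)=\tfrac56\big(1-\tfrac{71}{120}\varepsilon\big),\qquad g(3+\varepsilon)=\tfrac23+\tfrac5{18}\varepsilon.$$

Therefore

$$[L^2e_{3+\varepsilon}]=\omega\Big(\frac\kappa2\Big)^\varepsilon\Lambda(3+\varepsilon)\Big(-\frac r{2\varepsilon}+\frac{11}6+\frac{7r}{48}+O(\varepsilon)\Big).$$

Combining this with Eqs. (S6) and (S9),

$$\frac{[F_3]}{\alpha_1}=\omega\Big\{h_*+\frac{13}9+\frac{75r}{32}-\frac{3r}4\Big(\ln\frac\kappa2+J\Big)\Big\}. \tag{S11}$$

*The square of $F_2$.* The imaginary part of Eq. (S1) gives

$$\frac{\langle pD|\Gamma|pD\rangle}{k^8}=\frac{3\pi}{256}+\frac2{\sqrt3}\iint d\chi\,d\chi'\sin\chi\sin\chi'\cos^2\chi\cos^2\chi'\Big(\sin^2\chi+\sin^2\chi'-\frac34\Big).$$

The domain is $\pi/3<\chi+\chi'<2\pi/3$ and $|\chi-\chi'|<\pi/3$. With $C_\pm=\cos(\chi\pm\chi')$, the integrand is

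$$\tfrac18(C_--C_+)(C_-+C_+)^2\big(\tfrac14-C_+C_-\big),$$

and the double integral equals $\frac1{16}\big(\frac{\sqrt3\pi}{48}+\frac3{32}\big)$. Hence

$$\frac{\langle F_2|\Gamma|F_2\rangle}{\langle F_1|\Gamma|F_1\rangle}=\Big(\frac{11}{16}+\frac{27r}{64}\Big)E. \tag{S12}$$

Adding the two contributions gives $W_1/W_1^{(0)}=1+E\big(\frac{3r}{16}\ln E+b_p\big)$, with

$$b_p=-\Lambda(1)\Big(\frac{49}{12}-\frac{39r}4\Big)-\frac5{144}-\frac{3r}4+\frac{3r}8(J-\ln2)\approx-1.636. \tag{S13}$$

*No term of relative order $E^{3/2}$ occurs.* For $p<k$, the degree-$j$ term has phase $(-i)^{j-1+\varepsilon}$ before the residue is taken. Also $L=-i\Gamma$ on the polynomials $p$ and $Q$. Thus

$$F_2=-i\alpha_1\Gamma p,\qquad\mathrm{Im}F_3=-\tfrac\pi2\alpha_1Q,\qquad\mathrm{Re}F_4=-\tfrac\pi2\alpha_1\Gamma Q.$$

The $F_2F_3$ and $F_1F_4$ interferences are $\pm\pi\alpha_1^2\langle p|\Gamma^2|Q\rangle$, and they cancel. At degree five, the triple pole of $U$ at $\nu=7$ allows at most two logarithms. This gives the remainder in Eq. (5).

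### C. Other partial waves

For $l=0$, $L$ and $\Gamma$ both annihilate the leading constant in $F$. The first relevant term for $l=0$ or $2$ is therefore $\alpha_lp^2$, with

$$\alpha_l=\operatorname*{Res}_{\varepsilon=0}\,\Lambda_l(3+\varepsilon)\Lambda_l(2+\varepsilon)\Lambda_l(1+\varepsilon)\sqrt{\Lambda_l(0)}.$$

The leading behavior of each factor is:

| $l$ | $\Lambda_l(0)$ | $\Lambda_l(1+\varepsilon)$ | $\Lambda_l(2+\varepsilon)$ | $\Lambda_l(3+\varepsilon)$ |
|---|---|---|---|---|
| 0 | $1+\frac{2\pi}{3\sqrt3}$ | $-3r/\varepsilon$ | $\varepsilon\Lambda(1)/4$ | $2r/\varepsilon$ |
| 2 | $\frac{5\pi}{3\sqrt3}-2$ | $11r-\frac53$ | $\frac\pi{\sqrt3}-\frac34$ | $-2r/(5\varepsilon)$ |

By Eq. (S2), $\Gamma p^2$ equals $\frac32(p^2-E/2)\sqrt{E-p^2}$ for $l=0$, and $\frac34p^2\sqrt{E-p^2}$ for $l=2$. Hence

$$W_0=\frac{3\pi^2}{128}\alpha_0^2E^4,\qquad W_2=\frac{15\pi^2}{256}\alpha_2^2E^4.$$

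Dividing $(2l+1)W_l$ by $3W_1^{(0)}E$ gives

$$b_s=\frac{3r^2\Lambda_0(0)}{32\Lambda(0)}\approx0.014,\qquad b_d=\frac{\Lambda_2(0)\Lambda_2(1)^2\Lambda_2(2)^2}{12\Lambda(0)\Lambda(1)^2}\approx0.189. \tag{S14}$$

In both waves the next term of $F$ is imaginary and does not interfere. For $l\ge3$, $F\sim p^l$ gives $W_l=O(E^{l+2})$. This establishes Eq. (5), with $b=b_p+b_s+b_d$.

## IV. Thermal Average and Temperature Dynamics

In the Boltzmann limit, detailed balance (cf. Ref. [8]) gives

$$K_3=\frac{3^{3/2}\lambda_T^6}{2\pi}\int_0^\infty dE\,e^{-E/T}\sum_l(2l+1)W_l. \tag{S15}$$

The leading term reproduces Petrov's constant in Eq. (1), which checks the normalization.

With the weight $E^3e^{-E/T}$, we have $\langle E\rangle=4T$ and $\langle E\ln E\rangle=4T(\ln T+\frac{25}{12}-\gamma_E)$, where $\gamma_E$ is Euler's constant. The constant in Eq. (6) is therefore

$$4b+\frac{25/12-\gamma_E}{\sqrt3\,\pi}\approx-5.45.$$

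Differentiating Eq. (S15) shows that the mean relative energy of an event is $(3+\lambda)T$. The center of mass adds $3T/2$. Three typical atoms carry $9T/2$, so $\theta=(9/2+\lambda)/(9/2)-1=2\lambda/9$. This is Eq. (7).

## V. Recombination in the Degenerate Gas

### A. The loss operator

The products have momenta of order $1/a$, much larger than a typical momentum $k$ in the gas. The loss rate is then an expansion in local operators, with coefficients fixed by few-body physics [13]. Matching to Eq. (1) gives

$$K_3n^3=\tfrac12Aa^6\langle\mathbf O^\dagger\!\cdot\mathbf O\rangle+\dots,\qquad\mathbf O=\psi_\downarrow\psi_\uparrow\nabla\psi_\uparrow. \tag{S16}$$

The average is taken with the two-body coupling $4\pi a$, in dimensional regularization [14]. In the ideal gas it equals $n^3m_2$, where $m_j=\langle k^j\rangle$.

The next three-body operators have two more gradients and enter at relative order $(ka)^2$. Annihilating four spin-1/2 fermions at one point requires two gradients, so four-body operators first enter at relative order $(ka)^5$. The relative $O(a)$ term thus comes from $\langle\mathbf O^\dagger\!\cdot\mathbf O\rangle$ alone.

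### B. First order in $k_Fa$

Hartree terms shift the chemical potential and cancel at fixed $n$. In the remaining diagram, one $\uparrow$ line of $\mathbf O^\dagger\!\cdot\mathbf O$ closes on itself. This leaves a vertex $n(m_2+\mathbf k_1\!\cdot\mathbf k_3)$ for $\mathbf k_1\!\uparrow,\mathbf k_2\!\downarrow\;\to\mathbf k_3\!\uparrow,\mathbf k_4\!\downarrow$. With $n_i$ the Fermi occupations,

$$\delta\langle\mathbf O^\dagger\!\cdot\mathbf O\rangle=8\pi an\;\mathrm{PV}\!\int\prod_{i=1}^3\frac{d^3k_i}{(2\pi)^3}\,\frac{(m_2+\mathbf k_1\!\cdot\mathbf k_3)\,n_1n_2(1-n_3-n_4)}{\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4}.$$

The term quartic in the occupations has dropped out, because it is odd under exchange of the initial and final pairs. The vacuum term, proportional to $n_1n_2$ alone, is a pure power divergence and vanishes.

Symmetry under $1\leftrightarrow2$ and $3\leftrightarrow4$ replaces $\mathbf k_1\!\cdot\mathbf k_3$ by $P^2$, where $\mathbf P=(\mathbf k_1+\mathbf k_2)/2$. The denominator is $-\mathbf u\cdot\mathbf v$, with $\mathbf u=\mathbf k_3-\mathbf k_1$ and $\mathbf v=\mathbf k_3-\mathbf k_2$. Hence

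$$c_1k_F=16\pi n\Big\langle\frac{1+P^2/m_2}{\mathbf u\cdot\mathbf v}\Big\rangle, \tag{S17}$$

a principal-value average over three independent Fermi distributions.

For $\xi<0$, expand each distribution in Gaussians $e^{-j_ik_i^2/2T}$, as in the fugacity expansion of the hard-sphere gas [1]. Put $X=j_1+j_3$, $Y=j_2+j_3$ and $S=j_1+j_2+j_3$. The weight of $(\mathbf u,\mathbf v)$ is

$$\mathcal G=e^{-B_1u^2/2-B_2v^2/2+C\,\mathbf u\cdot\mathbf v},\qquad(B_1,B_2,C)=\frac{(j_1Y,\;j_2X,\;j_1j_2)}{ST}.$$

Using $\mathrm{PV}(1/y)=\mathrm{Im}\int_0^\infty e^{ity}dt$, we find

$$\mathrm{PV}\!\int\frac{d^3u\,d^3v}{(2\pi)^3}\frac{\mathcal G}{\mathbf u\cdot\mathbf v}=\mathrm{Im}\int_0^\infty\frac{dt}{[B_1B_2-(C+it)^2]^{3/2}}=\frac{C}{B_1B_2\sqrt{B_1B_2-C^2}}.$$

Derivatives with respect to $B_1$ and $B_2$ insert $u^2$ and $v^2$. Moreover,

$$\mathbf P=\mathbf K+\Big(\frac{j_1}S-\frac12\Big)\mathbf u+\Big(\frac{j_2}S-\frac12\Big)\mathbf v,$$

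where $\mathbf K=\sum_i j_i\mathbf k_i/S$ is independent of $\mathbf u$ and $\mathbf v$, and $\langle K^2\rangle=3T/S$. The normalized Gaussian averages follow:

$$\Big\langle\frac1{\mathbf u\cdot\mathbf v}\Big\rangle_j=\frac{j_1j_2j_3}{XYT},\qquad\Big\langle\frac{P^2}{\mathbf u\cdot\mathbf v}\Big\rangle_j=\Big(\frac1X+\frac1Y\Big)\Big(\frac{j_1j_2j_3}{2XY}+\frac{j_3}4\Big).$$

We sum these with weights $\prod_i[(-1)^{j_i+1}e^{j_i\xi}j_i^{-3/2}/f_{3/2}]$. By symmetry, $j_3/X$ and $j_3/Y$ each average to $1/2$. Writing the other inverse powers of $X$ and $Y$ as Laplace integrals gives

$$\Big\langle\frac1{\mathbf u\cdot\mathbf v}\Big\rangle=\frac{I_0}{Tf_{3/2}^3},\qquad\Big\langle\frac{P^2}{\mathbf u\cdot\mathbf v}\Big\rangle=\frac14+\frac{I_1}{f_{3/2}^3}. \tag{S18}$$

Both sides are analytic in $\xi$, so this holds for all $T>0$. Inserting $m_2=3Tf_{5/2}/f_{3/2}$ gives $c_1$ in Eq. (3). In the classical limit, $I_0/f_{3/2}^3\to1/4$ and $I_1/f_{3/2}^3\to1/8$, so $c_1k_Fa\to3n\lambda_T^2a$.

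### C. Zero temperature

Define

$$Z_\beta=\iint dy\,dz\,\sqrt{yz}\,(y+z-1)^\beta$$

over the triangle $y<1$, $z<1$, $y+z>1$. As $T\to0$, the two averages in Eq. (S18) become

$$\frac{27Z_{1/2}}{8E_F}\qquad\text{and}\qquad\frac14+\frac{27}{16}\big(Z_{1/2}-Z_{3/2}\big).$$

Apply the divergence theorem to $(y,z)$ times the integrand of $Z_{3/2}$. This gives $\frac92Z_{3/2}+\frac32Z_{1/2}=\frac23$. The second average is therefore $\frac94Z_{1/2}$, and with $m_2=6E_F/5$ we obtain $c_1=28Z_{1/2}/\pi$.

The remaining integral is known. The ratio of the second-order to the first-order interaction energy is $8\pi an\langle1/(\mathbf u\cdot\mathbf v)\rangle$, and equals $\frac6{35\pi}(11-2\ln2)k_Fa$ [1]. Hence $Z_{1/2}=\frac2{105}(11-2\ln2)$, which gives $c_1$ in Eq. (4).

### D. The logarithm

Diagrams built from the vertex $4\pi a$ depend on $a$ only through powers. At relative order $a^2$, a factor $\ln a$ can therefore come only from the coefficients of the three-body operators with two more gradients. These coefficients are fixed in vacuum, and at this order the operators are averaged in the ideal gas.

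Let $\mathbf q_i=\mathbf k_i-\frac13\sum_j\mathbf k_j$, where 1 and 2 now label the identical atoms. The recombination amplitude is proportional to $F(\mathbf q_1)-F(\mathbf q_2)$. With $a$ restored, Eq. (S9) contains $p+a^2Q\ln a$. By Eq. (S10), the relative change in the rate is

$$3r\,a^2\ln a\;\frac{\big\langle E\,\mathbf q_{12}^2-\frac{21}{20}\,\mathbf q_{12}\cdot(q_1^2\mathbf q_1-q_2^2\mathbf q_2)\big\rangle}{\langle\mathbf q_{12}^2\rangle},$$

where $\mathbf q_{12}=\mathbf q_1-\mathbf q_2$ and $E=\frac12\sum_iq_i^2$.

For independent isotropic $\mathbf k_i$, we have $\langle\mathbf q_{12}^2\rangle=2m_2$ and

$$\langle E\,\mathbf q_{12}^2\rangle=\tfrac23m_4+\tfrac{14}9m_2^2,\qquad\langle\mathbf q_{12}\cdot(q_1^2\mathbf q_1-q_2^2\mathbf q_2)\rangle=\tfrac23m_4+\tfrac{10}9m_2^2.$$

Therefore

$$c_Lk_F^2=\frac r{60}\Big(35m_2-\frac{3m_4}{m_2}\Big),$$

which is $c_L$ in Eq. (3). At $T=0$, $m_2=\frac35k_F^2$ and $m_4=\frac37k_F^4$ give Eq. (4). The classical values $m_2=3T$ and $m_4=15T^2$ reproduce the logarithm in Eq. (6).
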